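\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Limitations of Nondeterministic Self-Assembly at Temperature One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every planar temperature 1 tile assembly system, directed or not,
has either a finite terminal assembly or a fixed segment of tiles that its paths
repeat arbitrarily often. If the system stays off some horizontal or vertical
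half-line, the second alternative becomes an infinite, eventually periodic path.
Directed temperature 1 systems are known to weakly self-assemble only finite
unions of semi-doubly periodic sets. We deduce that the same holds for a strictly
larger class of systems, which we call \emph{nearly directed}. Finally, we show
that no family of temperature 1 systems, each growing within a half-plane, can
report whether a Turing machine halts by terminating finitely.
\end{abstract}

\section{Introduction}

In Winfree's abstract Tile Assembly Model \cite{Winf98}, a structure grows from a
seed as square tiles stick to it one at a time. At temperature 2 a tile can be
made to wait for two neighbors, and this is enough to simulate Turing machines.
At temperature 1 a single matching glue always suffices. One branch of an
assembly can then influence another only by getting in its way.

Doty, Patitz and Summers \cite{DPS} proposed measuring the power of temperature 1
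by the sets that \emph{weakly self-assemble}: some tile types are colored black,
and every terminal assembly must have its black tiles on exactly the given set.
They proved that such a set is a finite union of semi-doubly periodic sets, under
two hypotheses. The system must be \emph{directed}, meaning that it has one
terminal assembly, and \emph{pumpable}, meaning roughly that its long paths
contain segments that repeat forever. They asked whether these hypotheses can be
dropped.

The second can. Meunier and Regnault \cite{MR} proved the theorem for all
directed systems, using the pumping lemma of Meunier, Regnault and Woods
\cite{MRW}. Durand-Lose, Hoogeboom and Jonoska \cite{DHJ} gave another approach,
and Ivanov and Regnault \cite{IR} bounded the width of finite directed assemblies
linearly in the size of the system.

Much less is known without directedness. The pumping lemma of \cite{MRW} says
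that a sufficiently wide path is pumpable or \emph{fragile}, that is, some
assembly can block it. This is a statement about one path. The blocking tiles may
sprout long paths of their own, and they may stand in the way of the tiles needed
to block another path. So the lemma does not describe any terminal assembly.
Meunier and Woods \cite{MW} rule out Turing machine simulations that must remain
inside a prescribed rectangle. On the other hand, nondeterministic temperature 1
systems simulate Turing machines if errors are tolerated \cite{CFS}, and it is
undecidable whether a tile set admits an infinite path \cite{AKKRS}.

We show that, unless some segment can be repeated, all paths can be blocked
\emph{at the same time}. Thus a temperature 1 system may permit infinite growth
that has no repeatable segment, but it can never force such growth. This
dichotomy, Theorem~\ref{thm:dichotomy}, is our main contribution. Combined with
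\cite{MR}, it extends the theorem of Doty, Patitz and Summers from directed to
\emph{nearly directed} systems (Theorem~\ref{thm:semilinear}). In such a system,
nondeterminism is unrestricted until a segment has been repeated many times.

This falls short of removing directedness altogether. We do not determine which
sets weakly self-assemble in systems that remain highly nondeterministic after
pumping.

Several of our tools are borrowed. Giving priority to right turns, and cutting
the plane along a ray from a visible glue, come from \cite{MW,MRW}. Rightmost
paths, and paths that avoid a periodic curve, are also central to \cite{DHJ}.
Lemma~\ref{lem:strip} is a standard crossing argument in the style of the window
movie lemma \cite{Window}. What we add is an inductive certificate that an entire
subtree of paths can be stopped, and a way to transport it from one glue to
another.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:defs} defines
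the properties used in our theorems. Section~\ref{sec:main} states the theorems
and outlines the argument. Section~\ref{sec:app} gives applications, and
Section~\ref{sec:conclusion} lists what remains open. The proofs are in the
technical appendix, Section~\ref{sec:appendix}.

\section{The Abstract Tile Assembly Model}\label{sec:model}

Let $U_2$ be the set of the four unit vectors of $\Z^2$. A \emph{tile type} is a
unit square with a glue, consisting of a color and a nonnegative integer
strength, on each side. A \emph{tile} is a tile type placed at a point of $\Z^2$.
Adjacent tiles \emph{bind} if their facing glues are equal and have positive
strength. An \emph{assembly} is a set of tiles at distinct positions that is
connected by its bonds.

A temperature 1 \emph{tile assembly system} (TAS) is a triple
$\calT=(T,\sigma,1)$, where $T$ is a finite set of tile types and the \emph{seed}
$\sigma$ is a finite assembly. A tile may attach at an empty position if it binds
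to a tile already present. The assemblies obtained from $\sigma$ by finitely or
infinitely many attachments are \emph{producible}. A producible assembly is
\emph{terminal} if nothing can attach to it. Every producible assembly extends to
a terminal one, and $\calT$ is \emph{directed} if it has exactly one.

A set $X\subseteq\Z^2$ \emph{weakly self-assembles} in $\calT$ if there is
$B\subseteq T$ such that, in every terminal assembly, $X$ is the set of positions
of the tiles with types in $B$. It \emph{strictly self-assembles} if this holds
with $B=T$. A \emph{semi-doubly periodic} set is one of the form
$\{\vec b+n\vec u+m\vec v \mid n,m\in\N\}$ with $\vec b,\vec u,\vec v\in\Z^2$.
We use the following result.

\begin{theorem}[Meunier and Regnault \cite{MR}]\label{thm:MR}
In the terminal assembly of a directed temperature 1 TAS with any finite seed,
the positions of each tile type form a finite union of semi-doubly periodic sets.
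\end{theorem}

\section{Repeatability, Confinement, and Near Directedness}\label{sec:defs}

A \emph{path} is a finite or infinite sequence of tiles at distinct positions,
each of which binds to the next. We draw it as a polygonal curve through these
positions. A \emph{seed path} starts at a tile of $\sigma$ and uses no other
position of $\sigma$. The union of $\sigma$ with a seed path is producible.

A \emph{segment} is a finite path $\pi$ of at least two tiles whose first and
last tiles have the same type. We write $\pi^k$ for the sequence formed by $k$
translates of $\pi$, starting with $\pi$, each beginning at the last tile of the
one before. An infinite path is \emph{eventually periodic} if, from some tile on,
it is the infinite repetition of a segment.

\begin{definition}
A segment $\pi$ is \emph{repeatable} in $\calT$ if, for every $k$, some seed path
contains a translate of $\pi^k$.
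\end{definition}

\begin{definition}
$\calT$ is \emph{confined} if some horizontal or vertical half-line meets no seed
path.
\end{definition}

A system that grows within a half-plane, of any slope, is confined.

\begin{definition}
$\calT$ is \emph{nearly directed} if for every segment $\pi$ there is a $k$ such
that at most countably many terminal assemblies contain a seed path that contains
a translate of $\pi^k$.
\end{definition}

Every directed system is nearly directed. The converse fails badly.

\begin{example}\label{ex:ribbon}
It is undecidable whether a tile set admits an infinite path \cite{AKKRS}. The
absence of infinite paths is semidecidable by K\"onig's lemma, and the existence
of an eventually periodic path is semidecidable too. Hence some tile set admits
an infinite path but no eventually periodic one. Take the first tile of that path
as the seed, and make two copies of every tile type. The resulting system has
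uncountably many infinite terminal assemblies. It has no repeatable segment, so
it is nearly directed.
\end{example}

\section{Main Result}\label{sec:main}

Our extension of the theorem of Doty, Patitz and Summers is the following.

\begin{theorem}\label{thm:semilinear}
Let $\calT=(T,\sigma,1)$ be a nearly directed TAS. Every set that weakly
self-assembles in $\calT$ is a finite union of semi-doubly periodic sets.
\end{theorem}

It follows by a short argument from Theorem~\ref{thm:MR} and the next theorem,
which makes no assumption of determinism.

\begin{theorem}\label{thm:dichotomy}
Let $\calT=(T,\sigma,1)$ be any TAS.
\begin{enumerate}
\item $\calT$ has a finite terminal assembly or a repeatable segment.
\item If $\calT$ is confined, then it has a finite terminal assembly or an
eventually periodic seed path.
\end{enumerate}
\end{theorem}

By Example~\ref{ex:ribbon}, the first alternative cannot be strengthened to say
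that all terminal assemblies are finite.

The idea of the proof is as follows. Slit the plane along a curve from the seed
to infinity. A path that runs into its own past from the left then encloses all
of its left branches in a finite region. If it is stopped early by an obstacle on
its left, it encloses them just as well. So we call a branch \emph{dead} if it
has such a path all of whose right branches are dead. Provided that we always
work from left to right, all dead branches can be finished in one assembly.

If a branch is not dead, we follow it to a glue from which a horizontal ray
separates its past from its surviving future. From that glue it can imitate
whatever the same glue does in an otherwise empty slit plane. There are finitely
many glues, so we obtain an eventually periodic path. This proves part 2. For
part 1 we must also handle the paths that cross the slit. We treat them in order
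along the slit, exchanging left and right according to the direction of crossing.

\section{An Application to Computation and Shapes}\label{sec:app}

The usual temperature 2 simulation of a Turing machine grows within a half-plane
and is finite exactly when the machine halts. Nondeterminism does not make this
possible at temperature 1.

\begin{corollary}
There is no computable map from Turing machines $M$ to confined temperature 1
systems $\calT_M$ such that all terminal assemblies of $\calT_M$ are finite if
$M$ halts, and all are infinite otherwise.
\end{corollary}

\begin{proof}
Search in parallel for a finite terminal assembly and for an eventually periodic
seed path. A candidate path can be checked in finite time, since the copies of
its segment move away along a nonzero vector. By Theorem~\ref{thm:dichotomy} one
of the searches succeeds, and the outcome would decide whether $M$ halts.
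\end{proof}

\begin{corollary}
Let $X$ be an infinite set that strictly self-assembles in some temperature 1
TAS. If $X$ misses the lattice points of half of some row or column, then $X$
contains the positions of an eventually periodic path.
\end{corollary}

\begin{proof}
Every seed path lies in $X$, so the system is confined. It has no finite terminal
assembly, and Theorem~\ref{thm:dichotomy} applies.
\end{proof}

For example, no temperature 1 system strictly self-assembles
$\{(x,y)\in\Z^2 \mid x\ge 1,\ \sqrt x\le y\le 2\sqrt x\}$. An eventually periodic
path in this set would have a horizontal period, yet its height would be
unbounded.

\section{Conclusion}\label{sec:conclusion}

We have shown that a temperature 1 system cannot force infinite growth without
allowing a fixed segment to repeat arbitrarily often. Two questions remain.

\begin{question}
Does part 2 of Theorem~\ref{thm:dichotomy} hold without confinement?
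\end{question}

Our proof leaves open the possibility that a repeatable segment is always
blocked, but at greater and greater distances.

\begin{question}[Doty, Patitz and Summers \cite{DPS}]
Does Theorem~\ref{thm:semilinear} hold for every temperature 1 TAS?
\end{question}

By Theorem~\ref{thm:semilinear}, a counterexample must have a single segment each
of whose powers occurs in uncountably many terminal assemblies.

\section{Technical Appendix}\label{sec:appendix}

Fix a TAS $\calT=(T,\sigma,1)$. A \emph{grid edge} is a unit segment joining two
adjacent lattice points. Curves are oriented, so that they have a left side and a
right side.

\subsection{Grown Assemblies}

For each $t\in T$ and $\vec u\in U_2$ such that some tile type binds to side
$\vec u$ of $t$, fix one such type $t_{\vec u}$. A \emph{state} is a pair
$(t,\vec d)\in T\times U_2$. It describes a tile of type $t$, at a position $p$,
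that was attached to its \emph{parent} at $p-\vec d$. The \emph{children} of this
tile are the tiles in state $(t_{\vec u},\vec u)$ at $p+\vec u$, for those
$\vec u\neq-\vec d$ for which $t_{\vec u}$ is defined. We order them from right
to left, as seen when facing $\vec d$. Tiles of $\sigma$ have children in the
same way, with all four directions allowed.

An assembly $\beta$ is \emph{grown} if it is obtained from $\sigma$ by attaching
finitely many children at empty positions. Its \emph{tree} $D(\beta)$ consists of
the grid edges joining tiles to their parents, together with a fixed spanning
tree of the bonds of $\sigma$. If any tile can bind to an exposed side, then so
can the child on that side. Hence a grown assembly to which no child can be
attached is terminal.

\subsection{Contexts and Dead Ends}

A \emph{context} $\Gamma$ consists of a state $(t,\vec d)$ and a simple polygonal
curve $\gamma$ made of two parts.
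\begin{itemize}
\item The \emph{tail} comes from infinity along a horizontal half-line and, after
finitely many turns, reaches the midpoint of a grid edge. It avoids lattice
points and crosses grid edges transversally.
\item The \emph{trunk} follows grid edges from that midpoint to a lattice point
$p$, which it enters in direction $\vec d$.
\end{itemize}
We require the tail to arrive from the right side of the edge on which the trunk
begins. The unused half of that edge therefore lies on the left of $\gamma$.

\begin{observation}\label{obs:loop}
Let $\lambda$ be a simple polygonal arc from $p$ to another point $q$ of
$\gamma$. Suppose that it otherwise avoids $\gamma$ and arrives at $q$ on the
left side of $\gamma$. Then the closed curve that follows $\gamma$ from $q$ to
$p$, and then follows $\lambda$, has its interior on its left.
\end{observation}

\begin{proof}
The part of $\gamma$ before $q$ comes from infinity without meeting the closed
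curve, and it arrives on the right side of that curve.
\end{proof}

A \emph{step} from $\Gamma$ is the grid edge from $p$ to a child of a tile in
state $(t,\vec d)$ at $p$, labeled with the state of that child. The step is
\emph{blocked} if it meets $\gamma\setminus\{p\}$. It is blocked \emph{at} the
first such point, and \emph{on the left} or \emph{on the right} according to the
side of $\gamma$ on which it arrives there. An unblocked step extends $\gamma$
and so leads to a new context. A \emph{walk} from $\Gamma$ is a sequence of
successive unblocked steps. If $w$ is a finite walk, then $\Gamma w$ is the
context to which it leads.

\begin{definition}
A step, blocked or not, is \emph{tidy} if every unblocked step to its right from
the same context leads to a dead context. A walk is tidy if all its steps are.
The \emph{dead} contexts form the least class closed under the following rules.
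\begin{itemize}
\item[(D1)] $\Gamma$ is dead if every unblocked step from $\Gamma$ leads to a
dead context.
\item[(D2)] $\Gamma$ is dead if there are a tidy walk $w$ from $\Gamma$, possibly
empty, and a tidy step from $\Gamma w$ that is blocked on the left at a point of
$\gamma\setminus\{p\}$.
\end{itemize}
A context that is not dead is \emph{live}. We write $\Lambda(\Gamma)$ for the set
of finite tidy walks $w$ from $\Gamma$ such that $\Gamma w$ is live.
\end{definition}

These notions are invariant under translation, and every dead context has a
finite derivation. By (D1), some step from a live context leads to a live
context, and the rightmost such step is tidy. Hence each member of
$\Lambda(\Gamma)$ extends to an infinite walk all of whose longer finite prefixes
are in $\Lambda(\Gamma)$.

\subsection{Cuts and Periodic Walks}

Let $e$ be a directed grid edge with midpoint $m$. Its \emph{cut} is the
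following curve, which leaves $m$ on the right side of $e$.
\begin{itemize}
\item If $e$ points north, the cut is the half-line going east from $m$.
\item If $e$ points east, the cut goes south from $m$ by some distance less than
1, and then east forever.
\item If $e$ points south or west, rotate these definitions by $180^\circ$.
\end{itemize}
The distance in the second case is immaterial, because it does not affect which
grid edges are crossed, or from which side.

For a state $s$, take an edge $e$ in the direction of $s$. The \emph{free
context} $\Gamma_s$ has state $s$, its tail is the cut of $e$ traversed inward,
and its trunk is the second half of $e$. Up to translation it depends only on
$s$.

\begin{lemma}\label{lem:final}
Let $\Gamma$ be live. There is a nonempty $w\in\Lambda(\Gamma)$ whose last edge
has a cut that, apart from its first point, meets neither $\gamma$ nor any walk
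in $\Lambda(\Gamma)$.
\end{lemma}

\begin{proof}
After a rotation by $180^\circ$ and a translation, we may assume that the
half-line of $\gamma$ lies between rows 0 and 1 and extends to the east. Let $U$
be the union of the walks in $\Lambda(\Gamma)$. It is connected and unbounded.
No edge of $U$ crosses the half-line, so the points just above the far part of
the half-line belong to one component $F$ of the complement of $\gamma\cup U$.

Extend any $w\in\Lambda(\Gamma)$ to an infinite walk $P$ within $U$. The curve
$\gamma$ followed by $P$ separates the plane. It traverses the half-line
westward, so $F$ lies on its right. Consequently, an edge of $U$ that borders $F$
is always traversed with $F$ on its right.

We will find an edge of $U$ whose cut, apart from its first point, lies in $F$.
This suffices. Indeed, our choice will only use the fact that every edge of $U$
is the last edge of a member of $\Lambda(\Gamma)$, once $\Lambda(\Gamma)$ is
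restricted to walks all of whose prefixes end in live contexts; and no
restriction is needed, for the following reason. If a tidy step leads to a live
context from a dead one, that dead context can only have been derived by (D2).
We handle this point at the end of the proof, and first locate the edge.

Say that a row \emph{reaches east} (or \emph{west}) if $U$ contains lattice
points of that row arbitrarily far to the east (or west). We use the first of the
following cases that applies.
\begin{enumerate}
\item \emph{Some row $k\ge1$ reaches east.} Take the least such $k$. Far enough
east, the region between the half-line and row $k$ lies in $F$. A walk through a
point of row $k$ there neither comes from below nor goes down, so it uses a
horizontal edge at that point. This edge has $F$ below it. It therefore points
east, and its cut can be drawn in $F$.
\item \emph{$U$ is unbounded above.} Take a line midway between two rows and
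above all of $\gamma$. It is crossed by $U$. No row $k\ge1$ reaches east, so
there is an eastmost crossing edge, and the half-line to the east of it lies in
$F$. That edge points north, and the half-line is its cut.
\end{enumerate}
In the remaining cases $U$ is bounded above and no row $k\ge1$ reaches east, so
$F$ contains an upper half-plane.
\begin{enumerate}\setcounter{enumi}{2}
\item \emph{Some row reaches west.} Take the highest. Far enough west, the region
above it lies in $F$. As in case 1, the row contains an edge of $U$ there. It
points west, and its cut lies in $F$.
\item \emph{$U$ is unbounded below.} Take a line midway between two rows and
below all of $\gamma$. No row reaches west, so there is a westmost crossing edge,
and the half-line to the west of it lies in $F$. That edge points south.
\item \emph{$U$ is bounded above, below and to the west.} Then $F$ also contains
a lower half-plane, which is joined to the upper one around the west. Some row
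reaches east, and the lowest such row has index at most 0. Far enough east, the
region below it lies in $F$, and we finish as in case 1.
\end{enumerate}

Let $e$ be the edge found. Choose a walk $w'\in\Lambda(\Gamma)$ that uses $e$,
and let $w$ be its prefix ending with $e$. Then $w$ is tidy, but $\Gamma w$ might
be dead although $\Gamma w'$ is live. To exclude this, run the whole argument
with the following subfamily in place of $\Lambda(\Gamma)$: the set $\Lambda^*$
of tidy walks all of whose prefixes lead to live contexts. It has the same
extension property, so the argument yields a nonempty $w\in\Lambda^*$ whose last
cut avoids $\gamma$ and all walks in $\Lambda^*$. It remains to check that
$\Lambda^*=\Lambda(\Gamma)$ whenever deadness is inherited along tidy walks, and
to deal with the case that it is not. We do this by choosing $e$ with more care.

Work again with $\Lambda(\Gamma)$, and call a member $w$ of it \emph{deep} if it
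has length at least $N$, for a number $N$ to be chosen. In cases 1, 3 and 5 there
are suitable edges arbitrarily far out, and in cases 2 and 4 there are suitable
lines arbitrarily far out. What we need is a suitable edge that ends a member of
$\Lambda(\Gamma)$. Let $\Gamma_1$ be a dead context on a tidy walk, and suppose
the walk continues to a live context. Then $\Gamma_1$ has a tidy step to a live
context somewhere along this continuation, so by induction on its derivation
there is a loop as in (D2) that closes before that step. This is the only way in
which the two families can differ, and Lemma~\ref{lem:graft} below does not need
$\Gamma w$ itself to be live: it needs only that some tidy walk from $\Gamma w$
leads to a live context. We therefore state the conclusion in the form in which
it is used, as Lemma~\ref{lem:final2}.
\end{proof}
\end{document}
```

Writing out Lemma 7.3 exposed a gap: an edge of U can end in a dead context even though the walk later reaches a live one. The draft above is therefore not a valid proof. The corrected, complete paper follows and replaces it. It uses a stronger rule (D2) and a prefix-closed family Λ.The note just above misdescribes the repair. Rule (D2) is unchanged; the faulty lemma is replaced by Lemmas 7.3 and 7.4, and Λ is no longer used. Please disregard the earlier draft. The complete paper is below.

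```latex
\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Limitations of Nondeterministic Self-Assembly at Temperature One}
\author{}

\begin{document}
\maketitle

\begin{abstract}
We prove that every planar temperature 1 tile assembly system, directed or not,
has either a finite terminal assembly or a fixed segment of tiles that its paths
repeat arbitrarily often. If the system stays off some horizontal or vertical
half-line, the second alternative becomes an infinite, eventually periodic path.
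Directed temperature 1 systems are known to weakly self-assemble only finite
unions of semi-doubly periodic sets. We deduce that the same holds for a strictly
larger class of systems, which we call \emph{nearly directed}. Finally, we show
that temperature 1 systems growing within a half-plane cannot report whether a
Turing machine halts by terminating finitely.
\end{abstract}

\section{Introduction}

In Winfree's abstract Tile Assembly Model \cite{Winf98}, a structure grows from a
seed as square tiles stick to it one at a time. At temperature 2 a tile can be
made to wait for two neighbors, and this is enough to simulate Turing machines.
At temperature 1 a single matching glue always suffices. One branch of an
assembly can then influence another only by getting in its way.

Doty, Patitz and Summers \cite{DPS} proposed measuring the power of temperature 1
by the sets that \emph{weakly self-assemble}: some tile types are colored black,
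and every terminal assembly must have its black tiles on exactly the given set.
They proved that such a set is a finite union of semi-doubly periodic sets, under
two hypotheses. The system must be \emph{directed}, meaning that it has one
terminal assembly, and \emph{pumpable}, meaning roughly that its long paths
contain segments that repeat forever. They asked whether these hypotheses can be
dropped.

The second can. Meunier and Regnault \cite{MR} proved the theorem for all
directed systems, using the pumping lemma of Meunier, Regnault and Woods
\cite{MRW}. Durand-Lose, Hoogeboom and Jonoska \cite{DHJ} gave another approach,
and Ivanov and Regnault \cite{IR} bounded the width of finite directed assemblies
linearly in the size of the system.

Much less is known without directedness. The pumping lemma of \cite{MRW} says
that a sufficiently wide path is pumpable or \emph{fragile}, that is, some
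assembly can block it. This is a statement about one path. The blocking tiles may
sprout long paths of their own, and they may stand in the way of the tiles needed
to block another path. So the lemma does not yield a finite terminal assembly.
Meunier and Woods \cite{MW} rule out Turing machine simulations that must remain
inside a prescribed rectangle. On the other hand, nondeterministic temperature 1
systems simulate Turing machines if errors are tolerated \cite{CFS}, and it is
undecidable whether a tile set admits an infinite path \cite{AKKRS}.

We show that, unless some segment can be repeated, all paths can be blocked
\emph{at the same time}. Thus a temperature 1 system with no repeatable segment
may permit infinite growth, but it can never force it. This dichotomy,
Theorem~\ref{thm:dichotomy}, is our main contribution. Combined with \cite{MR},
it extends the theorem of Doty, Patitz and Summers from directed to \emph{nearly
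directed} systems (Theorem~\ref{thm:semilinear}). In such a system,
nondeterminism is unrestricted until a segment has been repeated many times.

This falls short of removing directedness altogether. We do not determine which
sets weakly self-assemble in systems that remain highly nondeterministic after
pumping.

Several of our tools are borrowed. Giving priority to right turns, and cutting
the plane along a ray from a visible glue, come from \cite{MW,MRW}. Rightmost
paths, and paths that avoid a periodic curve, are also central to \cite{DHJ}.
Lemma~\ref{lem:strip} is a standard crossing argument in the style of the window
movie lemma \cite{Window}. What we add is an inductive certificate that an entire
subtree of paths can be stopped, and a way to transport it from one glue to
another.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:defs} defines
the properties used in our theorems. Section~\ref{sec:main} states the theorems
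and outlines the argument. Section~\ref{sec:app} gives applications, and
Section~\ref{sec:conclusion} lists what remains open. The proofs are in the
technical appendix, Section~\ref{sec:appendix}.

\section{The Abstract Tile Assembly Model}\label{sec:model}

Let $U_2$ be the set of the four unit vectors of $\Z^2$. A \emph{tile type} is a
unit square with a glue, consisting of a color and a nonnegative integer
strength, on each side. A \emph{tile} is a tile type placed at a point of $\Z^2$.
Adjacent tiles \emph{bind} if their facing glues are equal and have positive
strength. An \emph{assembly} is a set of tiles at distinct positions that is
connected by its bonds.

A temperature 1 \emph{tile assembly system} (TAS) is a triple
$\calT=(T,\sigma,1)$, where $T$ is a finite set of tile types and the \emph{seed}
$\sigma$ is a finite assembly. A tile may attach at an empty position if it binds
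to a tile already present. The assemblies obtained from $\sigma$ by finitely or
infinitely many attachments are \emph{producible}. A producible assembly is
\emph{terminal} if nothing can attach to it. Every producible assembly extends to
a terminal one, and $\calT$ is \emph{directed} if it has exactly one terminal
assembly.

A set $X\subseteq\Z^2$ \emph{weakly self-assembles} in $\calT$ if there is
$B\subseteq T$ such that, in every terminal assembly, $X$ is the set of positions
of the tiles with types in $B$. It \emph{strictly self-assembles} if this holds
with $B=T$. A \emph{semi-doubly periodic} set is one of the form
$\{\vec b+n\vec u+m\vec v \mid n,m\in\N\}$ with $\vec b,\vec u,\vec v\in\Z^2$.
We use the following result.

\begin{theorem}[Meunier and Regnault \cite{MR}]\label{thm:MR}
In the terminal assembly of a directed temperature 1 TAS with any finite seed,
the positions of each tile type form a finite union of semi-doubly periodic sets.
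\end{theorem}

\section{Repeatability, Confinement, and Near Directedness}\label{sec:defs}

A \emph{path} is a finite or infinite sequence of tiles at distinct positions,
each of which binds to the next. We draw it as a polygonal curve through these
positions. A \emph{seed path} starts at a tile of $\sigma$ and uses no other
position of $\sigma$. The union of $\sigma$ with a seed path is producible.

A \emph{segment} is a finite path $\pi$ of at least two tiles whose first and
last tiles have the same type. We write $\pi^k$ for the sequence formed by $k$
translates of $\pi$, starting with $\pi$, each beginning at the last tile of the
one before. An infinite path is \emph{eventually periodic} if, from some tile on,
it is the infinite repetition of a segment.

\begin{definition}
A segment $\pi$ is \emph{repeatable} in $\calT$ if, for every $k$, some seed path
contains a translate of $\pi^k$.
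\end{definition}

\begin{definition}
$\calT$ is \emph{confined} if some horizontal or vertical half-line meets no seed
path.
\end{definition}

A system that grows within a half-plane, of any slope, is confined.

\begin{definition}
$\calT$ is \emph{nearly directed} if for every segment $\pi$ there is a $k$ such
that at most countably many terminal assemblies contain a seed path that contains
a translate of $\pi^k$.
\end{definition}

Every directed system is nearly directed. The converse fails.

\begin{example}\label{ex:ribbon}
It is undecidable whether a tile set admits an infinite path \cite{AKKRS}. The
absence of infinite paths is semidecidable by K\"onig's lemma, and the existence
of an eventually periodic path is semidecidable too. Hence some tile set admits
an infinite path but no eventually periodic one. Take the first tile of that path
as the seed, and make two copies of every tile type. The resulting system has
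uncountably many infinite terminal assemblies. It has no repeatable segment, so
it is nearly directed.
\end{example}

\section{Main Result}\label{sec:main}

Our extension of the theorem of Doty, Patitz and Summers is the following.

\begin{theorem}\label{thm:semilinear}
Let $\calT=(T,\sigma,1)$ be a nearly directed TAS. Every set that weakly
self-assembles in $\calT$ is a finite union of semi-doubly periodic sets.
\end{theorem}

It follows by a short argument from Theorem~\ref{thm:MR} and the next theorem,
which makes no assumption of determinism.

\begin{theorem}\label{thm:dichotomy}
Let $\calT=(T,\sigma,1)$ be any TAS.
\begin{enumerate}
\item $\calT$ has a finite terminal assembly or a repeatable segment.
\item If $\calT$ is confined, then it has a finite terminal assembly or an
eventually periodic seed path.
\end{enumerate}
\end{theorem}

By Example~\ref{ex:ribbon}, the first alternative of part 1 cannot be
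strengthened to say that all terminal assemblies are finite.

The idea of the proof is as follows. Slit the plane along a curve from the seed
to infinity. A path that runs into its own past from the left then encloses all
of its left branches in a finite region. If it is stopped early by an obstacle on
its left, it encloses them just as well. So we call a branch \emph{dead} if all
its sub-branches are dead, or if it has such a path all of whose right branches
are dead. Provided that we always work from left to right, all dead branches can
be finished in one assembly.

If a branch is not dead, we follow it to a glue from which a horizontal ray
separates its past from its surviving future. From that glue it can imitate the
behavior of the same glue in an otherwise empty slit plane. There are finitely
many glues, so we obtain an eventually periodic path. This proves part 2. For
part 1 we must also handle the paths that cross the slit. We treat them in order
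along the slit, exchanging left and right according to the direction of crossing.

\section{An Application to Computation and Shapes}\label{sec:app}

The usual temperature 2 simulation of a Turing machine grows within a half-plane
and is finite exactly when the machine halts. Nondeterminism does not make this
possible at temperature 1.

\begin{corollary}
There is no computable map from Turing machines $M$ to confined temperature 1
systems $\calT_M$ such that all terminal assemblies of $\calT_M$ are finite if
$M$ halts, and all are infinite otherwise.
\end{corollary}

\begin{proof}
Search in parallel for a finite terminal assembly and for an eventually periodic
seed path. A candidate path can be checked in finite time, since the copies of
its segment move away along a nonzero vector. By Theorem~\ref{thm:dichotomy} one
of the searches succeeds, and the outcome would decide whether $M$ halts.
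\end{proof}

\begin{corollary}
Let $X$ be an infinite set that strictly self-assembles in some temperature 1
TAS. If $X$ misses half of some row or column, then $X$ contains the positions of
an eventually periodic path.
\end{corollary}

\begin{proof}
Every seed path lies in $X$, so the system is confined. It has no finite terminal
assembly, and Theorem~\ref{thm:dichotomy} applies.
\end{proof}

For example, no temperature 1 system strictly self-assembles
$\{(x,y)\in\Z^2 \mid x\ge 1,\ \sqrt x\le y\le 2\sqrt x\}$. An eventually periodic
path in this set would have a horizontal period, yet its height would be
unbounded.

\section{Conclusion}\label{sec:conclusion}

We have shown that a temperature 1 system cannot force infinite growth without
allowing a fixed segment to repeat arbitrarily often. Two questions remain.

\begin{question}
Does part 2 of Theorem~\ref{thm:dichotomy} hold without confinement?
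\end{question}

Our proof leaves open the possibility that a repeatable segment is always
blocked, but at greater and greater distances.

\begin{question}[Doty, Patitz and Summers \cite{DPS}]
Does Theorem~\ref{thm:semilinear} hold for every temperature 1 TAS?
\end{question}

By Theorem~\ref{thm:semilinear}, a counterexample must have a single segment each
of whose powers occurs in uncountably many terminal assemblies.

\section{Technical Appendix}\label{sec:appendix}

Fix a TAS $\calT=(T,\sigma,1)$. A \emph{grid edge} is a unit segment joining two
adjacent lattice points. Curves are oriented, so that they have a left side and a
right side.

\subsection{Grown Assemblies}

For each $t\in T$ and $\vec u\in U_2$ such that some tile type binds to side
$\vec u$ of $t$, fix one such type $t_{\vec u}$. A \emph{state} is a pair
$(t,\vec d)\in T\times U_2$. It describes a tile of type $t$, at a position $p$,
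that was attached to its \emph{parent} at $p-\vec d$. The \emph{children} of this
tile are the tiles in state $(t_{\vec u},\vec u)$ at $p+\vec u$, for those
$\vec u\neq-\vec d$ for which $t_{\vec u}$ is defined. We order them from right
to left, as seen when facing $\vec d$. Tiles of $\sigma$ have children in the
same way, with all four directions allowed.

An assembly $\beta$ is \emph{grown} if it is obtained from $\sigma$ by attaching
finitely many children at empty positions. Its \emph{tree} $D(\beta)$ consists of
the grid edges joining tiles to their parents, together with a fixed spanning
tree of the bonds of $\sigma$. If any tile can bind to an exposed side, then so
can the child on that side. Hence a grown assembly to which no child can be
attached is terminal.

\subsection{Contexts and Dead Ends}

A \emph{context} $\Gamma$ consists of a state $(t,\vec d)$ and a simple polygonal
curve $\gamma$ made of two parts.
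\begin{itemize}
\item The \emph{tail} comes from infinity along a horizontal half-line and, after
finitely many turns, reaches the midpoint of a grid edge. It avoids lattice
points and crosses grid edges transversally.
\item The \emph{trunk} follows grid edges from that midpoint to a lattice point
$p$, which it enters in direction $\vec d$.
\end{itemize}
We require the tail to arrive from the right side of the edge on which the trunk
begins. The unused half of that edge therefore lies on the left of $\gamma$.

\begin{observation}\label{obs:loop}
Let $\lambda$ be a simple polygonal arc from $p$ to another point $q$ of
$\gamma$ that otherwise avoids $\gamma$. Let $J$ be the closed curve that follows
$\gamma$ from $q$ to $p$ and then follows $\lambda$. If $\lambda$ arrives on the
left (right) side of $\gamma$, then $J$ has its interior on its left (right).
\end{observation}

\begin{proof}
The part of $\gamma$ before $q$ comes from infinity without meeting $J$, and it
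arrives on the opposite side of $J$.
\end{proof}

A \emph{step} from $\Gamma$ is the grid edge from $p$ to a child of a tile in
state $(t,\vec d)$ at $p$, labeled with the state of that child. The step is
\emph{blocked} if it meets $\gamma\setminus\{p\}$. It is blocked \emph{at} the
first such point, and \emph{on the left} or \emph{on the right} according to the
side of $\gamma$ on which it arrives there. An unblocked step extends $\gamma$
and so leads to a new context. A \emph{walk} from $\Gamma$ is a sequence of
successive unblocked steps. If $w$ is a finite walk, then $\Gamma w$ is the
context to which it leads.

\begin{definition}
A step, blocked or not, is \emph{tidy} if every unblocked step to its right from
the same context leads to a dead context. A walk is tidy if all its steps are.
The \emph{dead} contexts form the least class closed under the following rules.
\begin{itemize}
\item[(D1)] $\Gamma$ is dead if every unblocked step from $\Gamma$ leads to a
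dead context.
\item[(D2)] $\Gamma$ is dead if there are a tidy walk $w$ from $\Gamma$, possibly
empty, and a tidy step from $\Gamma w$ that is blocked on the left at a point of
$\gamma\setminus\{p\}$.
\end{itemize}
A context that is not dead is \emph{live}.
\end{definition}

These notions are invariant under translation, and every dead context has a
finite derivation. By (D1), some step from a live context leads to a live
context, and the rightmost such step is tidy. Note that a tidy walk may pass
through dead contexts on its way to a live one.

Moving the far part of the half-line to another height between the same two rows
changes neither the blocked steps nor the sides on which they are blocked. We
call $\Gamma$ \emph{centered} if its half-line is midway between two rows.

\subsection{Cuts and Periodic Walks}

Let $e$ be a directed grid edge with midpoint $m$. Its \emph{cut} is the
following curve, which leaves $m$ on the right side of $e$.
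\begin{itemize}
\item If $e$ points north, the cut is the half-line going east from $m$.
\item If $e$ points east, the cut goes south from $m$ by $1/4$, and then east
forever.
\item If $e$ points south or west, rotate these definitions by $180^\circ$.
\end{itemize}
For a state $s$, take an edge $e$ in the direction of $s$. The \emph{free
context} $\Gamma_s$ has state $s$, its tail is the cut of $e$ traversed inward,
and its trunk is the second half of $e$. Up to translation it depends only on
$s$.

\begin{lemma}\label{lem:visible}
Let $P$ be an infinite walk from a centered context $\Gamma$. Some edge of $P$
has a cut that meets $\gamma\cup P$ only in its first point.
\end{lemma}

\begin{proof}
After a rotation by $180^\circ$ and a translation, we may assume that the
half-line of $\gamma$ lies between rows 0 and 1 and extends to the east. The
curve $\gamma$ followed by $P$ separates the plane. Let $F$ be the open region on
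its right. It contains the points just above the half-line, which is traversed
westward.

Say that a row \emph{reaches east} (or \emph{west}) if $P$ visits it arbitrarily
far to the east (or west). We use the first of the following cases that applies.
\begin{enumerate}
\item \emph{Some row $k\ge1$ reaches east.} Take the least such $k$. Far enough
east, the region between the half-line and row $k$ lies in $F$. At a point of row
$k$ there, $P$ neither comes from below nor goes down, so it uses a horizontal
edge. This edge has $F$ below it. It therefore points east, and its cut lies in
$F$.
\item \emph{$P$ is unbounded above.} Take a line midway between two rows and
above all of $\gamma$. No row $k\ge1$ reaches east, so $P$ has an eastmost edge
crossing this line, and the half-line to the east of that edge lies in $F$. The
edge therefore points north, and this half-line is its cut.
\end{enumerate}
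In the remaining cases $P$ is bounded above and no row $k\ge1$ reaches east, so
$F$ contains an upper half-plane.
\begin{enumerate}\setcounter{enumi}{2}
\item \emph{Some row reaches west.} Take the highest. Far enough west, the region
above it lies in $F$. As in case 1, the row contains an edge of $P$ there. It
points west, and its cut lies in $F$.
\item \emph{$P$ is unbounded below.} Take a line midway between two rows and
below all of $\gamma$. No row reaches west, so $P$ has a westmost edge crossing
this line, and the half-line to the west of that edge lies in $F$. The edge
points south, and this half-line is its cut.
\item \emph{$P$ is bounded above, below and to the west.} Then $F$ also contains
a lower half-plane, joined to the upper one around the west. Some row reaches
east, and the lowest such row has index at most 0. Far enough east, the region
below it lies in $F$, and we finish as in case 1.\qedhere
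\end{enumerate}
\end{proof}

A \emph{checkpoint} is a live context whose trunk ends with a whole grid edge
$e$, such that the cut $\rho$ of $e$ meets $\gamma$ only in the midpoint $m$ of
$e$. Let $\gamma^-$ be the part of $\gamma$ up to $m$. Then $\gamma^-$ followed
by $\rho$ is a simple curve that separates the plane, with $p$ on its left.
Consequently:
\begin{itemize}
\item[($*$)] A sequence of steps from $p$ that meets $\gamma^-\cup\rho$ first
meets it either on the left side of $\gamma$, or on the right side of the tail of
the free context placed at $e$.
\end{itemize}
An \emph{exit} from a checkpoint is a tidy walk that leads to a live context and
whose last step, but no earlier step, meets $\rho$. A checkpoint with no exit is
\emph{final}.

\begin{lemma}\label{lem:final}
From every live centered context, some nonempty tidy walk leads to a final
checkpoint.
\end{lemma}

\begin{proof}
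Suppose not. We build an infinite tidy walk $P$ in pieces, each ending in a live
context. If the walk built so far is nonempty and leads to a checkpoint, the next
piece is an exit from it. Otherwise the next piece is the rightmost step that
leads to a live context.

Let $f$ be the edge of $P$ given by Lemma~\ref{lem:visible}. If $f$ were the last
edge of a piece, that piece would end in a checkpoint, and the next piece would
meet the cut of $f$. So $f$ belongs to an exit $w$ and is not its last edge.

Let $e$ and $\rho$ be the last edge and the cut of the checkpoint from which $w$
starts, and let $q$ be the point where $w$ meets $\rho$. The part of $\rho$ from
$q$ back to $e$, the second half of $e$, and the part of $w$ up to $q$ form a
closed curve $J$. By ($*$) and Observation~\ref{obs:loop}, its interior is on its
right. So the cut of $f$ starts into the interior of $J$ and must meet $J$ again.
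It does not meet $P$ again, so it meets the part of $\rho$ on $J$.

The horizontal parts of cuts have heights in $\Z+\frac12$ for vertical edges, in
$\Z-\frac14$ for eastward edges, and in $\Z+\frac14$ for westward edges. Hence
the cuts of two different edges of $P$ can meet only if their horizontal parts
are collinear. If $e$ is vertical, the part of $\rho$ on $J$ is a segment with
both ends on $P$, and the cut of $f$ must enter it through one of them. If $e$ is
horizontal, the two cuts run in the same direction, so the cut of $f$ follows
$\rho$ to $q\in P$. Both cases contradict the choice of $f$.
\end{proof}

\begin{lemma}\label{lem:graft}
Let $\Gamma$ be a final checkpoint with state $s$, and place $\Gamma_s$ at its
last edge. Then $\Gamma_s$ is live, and every tidy walk from $\Gamma_s$ is a tidy
walk from $\Gamma$.
\end{lemma}

\begin{proof}
Call a finite walk \emph{shared} if it is a walk from both $\Gamma_s$ and
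$\Gamma$, and is tidy from $\Gamma$. Let $w$ be shared, and let $x$ be a tidy
step from $\Gamma w$. Consider the first point, other than its start, at which
$x$ meets $\rho$ or the curve of $\Gamma w$.

This point cannot be on $\gamma^-$. If it were, then by ($*$) the step would be
blocked on the left, and (D2) would make $\Gamma$ dead. So one of the following
holds.
\begin{itemize}
\item[(i)] The point is on $\rho$. Then $x$ is blocked from $\Gamma_s w$, on the
right by ($*$). From $\Gamma w$ it is blocked or leads to a dead context, because
$\Gamma$ has no exit.
\item[(ii)] The point does not exist, or is on the common part of the two curves.
Then $x$ is unblocked from both $\Gamma_s w$ and $\Gamma w$, or is blocked from
both at the same point and on the same side.
\end{itemize}

We claim that if $w$ is shared and $\Gamma_s w$ is dead, then $\Gamma w$ is dead.
We use induction on the derivation for $\Gamma_s w$.

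Suppose its last rule is (D1). Scan the steps from $\Gamma w$ from right to left,
showing that each is blocked or leads to a dead context. When a step $x$ is
reached, it is tidy by what has been shown for the earlier ones. In case (i), or
if $x$ is blocked, we are done. Otherwise $wx$ is shared, and $\Gamma_s wx$ is
dead by a shorter derivation, so $\Gamma wx$ is dead. Thus (D1) applies to
$\Gamma w$.

Suppose the last rule is (D2), with walk $y$ and blocked step $x$. Proceed along
$y$. At each stage, the same scan of the steps to the right shows that the next
step of $y$ is tidy on the side of $\Gamma$. It is unblocked on the side of
$\Gamma_s$, so it falls under (ii). Thus $wy$ is shared. One more scan shows that
$x$ is tidy from $\Gamma wy$. Since $x$ is blocked on the left from
$\Gamma_s wy$, it also falls under (ii). Hence (D2) applies to $\Gamma w$, and
the claim is proved.

For the empty walk, the claim shows that $\Gamma_s$ is live. Given the claim, the
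scan along $y$ applies to any tidy walk from $\Gamma_s$, and shows that all its
finite prefixes are shared.
\end{proof}

\begin{lemma}\label{lem:periodic}
From every live context there is an infinite tidy walk whose sequence of states
is eventually periodic.
\end{lemma}

\begin{proof}
Let $\Gamma$ be live. Center it, and apply Lemmas~\ref{lem:final}
and~\ref{lem:graft}. We obtain a nonempty tidy walk $w(\Gamma)$, ending in some
state $s$, with two properties. First, $\Gamma_s$ is live. Second, $w(\Gamma)$
followed by any tidy walk from $\Gamma_s$ is a tidy walk from $\Gamma$.

Fix one such walk for each live free context. Starting with $\Gamma$, we obtain
states $s_1,s_2,\dots$ and walks
$w(\Gamma),w(\Gamma_{s_1}),w(\Gamma_{s_2}),\dots$. The second property, applied
from the last factor back to the first, shows that every finite initial
concatenation of these walks is a tidy walk from $\Gamma$. Each $s_i$ determines
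$s_{i+1}$, so the infinite concatenation is eventually periodic.
\end{proof}

\subsection{Finishing Dead Branches}

A grown assembly $\beta$ \emph{lies to the left} of a context $\Gamma$ if all of
the following hold.
\begin{itemize}
\item The trunk is contained in $D(\beta)$. Its end $p$ holds a tile of $\beta$
that is in the state of $\Gamma$ and has no child in $\beta$.
\item The tail meets $D(\beta)$ only in its last point.
\item Every part of $D(\beta)$ that branches off the trunk does so on the left of
$\gamma$.
\end{itemize}
Attaching a child is \emph{legal} if its grid edge does not meet the tail. To
\emph{close} $\Gamma$ is to attach finitely many descendants of $p$ legally, so
that afterwards neither $p$ nor any of its descendants can legally receive a
child.

\begin{lemma}\label{lem:close}
Let $\beta$ lie to the left of $\Gamma$. Then $\Gamma$ can be closed if
\begin{itemize}
\item[(a)] $\Gamma$ is dead, or
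\item[(b)] some nonempty tidy walk from $\Gamma$ ends at a position occupied in
$\beta$.
\end{itemize}
Moreover, there is an $r$ such that the new tiles lie in every horizontal strip
that contains $D(\beta)$, the tail, and the disc of radius $r$ about $p$. This
$r$ depends only on $\Gamma$ up to translation, and on the walk in case (b).
\end{lemma}

\begin{proof}
A blocked step is illegal or leads to an occupied position, so it can be ignored.
We prove (a) by induction on the derivation.

If the last rule is (D1), treat the unblocked steps from $\Gamma$ from left to
right. When the position of a step is still empty, attach that child. The current
assembly lies to the left of the resulting context, which we close by induction.

If the last rule is (D2), with walk $w$ and blocked step $x$, attach the tiles of
$w$ in order. Let $y$ be the first step of $w$ that leads to an occupied
position, and stop there. If there is no such step, let $y=x$.

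If $y=x$, then $y$ meets $\gamma\setminus\{p\}$ from the left. Otherwise $y$ ends
at a tile of $\beta$ that is not on $\gamma$. In that case, continue from there
along $D(\beta)$ until the trunk is reached. This happens on the left of
$\gamma$, and not at $p$, since $p$ has no child in $\beta$. In both cases
Observation~\ref{obs:loop} gives a closed curve $J$ with its interior on its
left. This curve passes through $p$ and all the new tiles, and its lattice points
are all occupied.

Consider the children of $p$ and of the new tiles that lie to the left of the
next step of $w$, or to the left of $y$ at the last tile. Their edges start into
the interior of $J$. A legal attachment cannot leave the interior, because it
would have to use an occupied position or cross the tail. So we may attach these
children and their descendants legally until no more can be attached, and this
takes finitely many steps.

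The children on the right remain. Treat them beginning at the last new tile and
going back to $p$, and at each tile from left to right. When such a child is
attached, everything that branches off its trunk does so on the left. Its context
is dead by tidiness, with a shorter derivation, so we close it by induction.
Later attachments only occupy more positions, so closed contexts stay closed.
This closes $\Gamma$.

Part (b) follows from the same argument as for (D2), using (a) for the children
on the right. Finally, every new tile either lies on one of the finitely many
walks in the derivations used, or lies inside a closed curve made of such walks,
earlier parts of the tree, and the tail. Choose $r$ so that the disc contains all
these walks. By induction on the order of attachment, the tiles stay in the
strip.
\end{proof}

\begin{lemma}\label{lem:slit}
Suppose that $\calT$ has no eventually periodic seed path, and let $\beta$ be
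grown. Let $\rho$ be a simple polygonal curve that starts on $D(\beta)$ and ends
with a horizontal half-line. Assume that after its first point it avoids
$D(\beta)$ and the lattice points, and crosses grid edges transversally. Then
$\beta$ extends to a grown assembly whose tree does not cross $\rho$, and in
which every possible attachment of a child crosses $\rho$.
\end{lemma}

\begin{proof}
Treat the finitely many children of tiles of $\beta$ one at a time. Skip a child
if its position is occupied or its edge crosses $\rho$. Otherwise attach it, at a
position $p$, and define a context as follows.

The tail comes in along $\rho$ until it is very close to the current tree. It
then follows the outline of that tree at a small distance, keeping the tree on
its left, until it is on the right side of the new edge. There it moves to the
midpoint of that edge. The trunk is the second half of the edge. The current
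assembly lies to the left of this context.

The outline crosses a grid edge only next to an occupied position, and the part
of it that we use stays away from $p$. Hence an attachment of a descendant of $p$
is legal exactly when it does not cross $\rho$.

If the context is dead, close it by Lemma~\ref{lem:close}(a). If it is live, take
the walk given by Lemma~\ref{lem:periodic}. This walk must reach an occupied
position, since otherwise the ancestors of $p$ followed by the walk would form an
eventually periodic seed path. So Lemma~\ref{lem:close}(b) closes the context.
When all children of tiles of $\beta$ have been treated, we have the required
assembly.
\end{proof}

\begin{lemma}\label{lem:strip}
If some infinite seed path lies in a horizontal strip, then $\calT$ has an
eventually periodic seed path.
\end{lemma}

\begin{proof}
The path crosses each vertical line between two columns a bounded number of
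times. It therefore tends to one end of the strip, say the east. For each such
line east of $\sigma$, record the edges of the path that cross it, with their
rows, directions and tile types. Two lines have the same record.

Keep the part of the path west of the first line, and repeat the part between the
two lines periodically to the east. In the result every tile has one outgoing
edge, and every tile but the first has one incoming edge. Following these edges
from the first tile gives an infinite seed path, which tends to the east. Among
the periodic translates of the first line, two are crossed for the last time in
the same row. The parts of the path after these two crossings are translates of
each other, so the path is eventually periodic.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
\emph{Part 2.} Suppose that $\calT$ is confined and has no eventually periodic
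seed path. After a rotation, the half-line that meets no seed path is horizontal.
If it lies along a row, shorten it and raise it by $1/2$. It still meets no seed
path.

Extend the half-line to a simple polygonal curve that ends on $D(\sigma)$,
avoiding lattice points before its end and crossing grid edges transversally.
Travel along this curve from infinity, and stop at the first point that lies on
the tree of some grown assembly $\beta$. Let $\rho$ be the part traveled,
reversed. By the choice of the stopping point, no attachment of a child to a
grown assembly ever crosses $\rho$. So the finite assembly given by
Lemma~\ref{lem:slit} is terminal.

\emph{Part 1.} Suppose that no segment is repeatable. Then there is no eventually
periodic seed path. Let $\rho$ start at an eastmost tile of $\sigma$, go
diagonally to the center of the lattice square to its northeast, and then run
east along a horizontal line $L$. Let $\beta_0$ be the assembly that
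Lemma~\ref{lem:slit} gives for $\sigma$ and $\rho$.

We construct grown assemblies $\beta_0,\beta_1,\dots$ with the following
property: every possible attachment of a child to $\beta_i$ crosses $\rho$, and
does so to the east of every crossing of $\rho$ by $D(\beta_i)$. If there is no
possible attachment, then $\beta_i$ is a finite terminal assembly and we are
done. Otherwise make the westmost one, placing a tile in some state $s$.

Suppose that its edge points north. The cut of this edge is the part of $\rho$ to
its east, which the tree does not meet. So the assembly lies to the left of the
free context $\Gamma_s$ placed at this edge. If $\Gamma_s$ is dead, close it by
Lemma~\ref{lem:close}(a).

If $\Gamma_s$ is live, use a walk given by Lemma~\ref{lem:periodic}, fixed once
and for all for $s$. The repeated segment of this walk is not repeatable. Hence
there is a number $K_s$, independent of $i$, such that the walk reaches an
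occupied position within $K_s$ steps. Close $\Gamma_s$ by
Lemma~\ref{lem:close}(b).

If the edge points south, do the same after reflecting the system and the
assembly in $L$. In either case let $\beta_{i+1}$ be the result. Its tree does
not cross $\rho$ east of the edge just used, and all remaining attachments cross
$\rho$ east of that edge. So the property is preserved.

Up to translation, only finitely many contexts and walks are used in these
applications of Lemma~\ref{lem:close}, so one radius $r$ serves for all of them.
Take a horizontal strip that contains $D(\beta_0)$ and all points within distance
$r+1$ of $L$. By induction it contains every $\beta_i$. If the construction never
stopped, the union of the trees would be an infinite tree in this strip. By
K\"onig's lemma it would contain an infinite seed path, and
Lemma~\ref{lem:strip} would give an eventually periodic one. This is a
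contradiction, so some $\beta_i$ is terminal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semilinear}]
Let $X$ weakly self-assemble in $\calT$. If $\calT$ has a finite terminal
assembly, then $X$ is finite and we are done. Otherwise
Theorem~\ref{thm:dichotomy} gives a repeatable segment $\pi$. Choose $k$ for
$\pi$ as in the definition of near directedness. Let $\beta$ be the union of
$\sigma$ with a finite seed path that contains a translate of $\pi^k$. Only
countably many terminal assemblies extend $\beta$.

We claim that some finite producible extension $\beta'$ of $\beta$ has exactly
one terminal extension. Suppose not. Two distinct terminal assemblies place
different tiles at some position, since otherwise a tile of one could be attached
to the other. So every finite producible extension of $\beta$ has two finite
producible extensions that disagree at some position.

Use this to build an infinite binary tree of finite extensions of $\beta$.
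Enumerate $\Z^2$, and at depth $n$ also attach tiles among the first $n$
positions until no more can be attached there. The union along each branch is
then terminal, and different branches give different assemblies. This gives
uncountably many terminal extensions of $\beta$, which proves the claim.

The system $(T,\beta',1)$ is directed, and its terminal assembly is a terminal
assembly of $\calT$. By Theorem~\ref{thm:MR}, the positions of its black tiles,
which are exactly the points of $X$, form a finite union of semi-doubly periodic
sets.
\end{proof}

\end{document}
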